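\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\title{Which Scoring Rules Are Hard to Manipulate?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unweighted coalitional manipulation is in P for scoring rules with a bounded number of distinct scores, and it is NP-complete for Borda. No general criterion for hardness has been known. We prove that the problem is NP-complete, already with two manipulators, for \emph{every} scoring rule with polynomially bounded integer scores that has $m^{\Omega(1)}$ distinct scores on $m$ candidates. More generally, it suffices that the range of the scores be polynomial in $m$ when measured in units of their smallest gap. Nothing else is assumed about the scores or their multiplicities. For pure rules of this kind the criterion is also necessary, unless SAT can be solved in subexponential time at infinitely many input lengths. Hardness of cooperative and competitive control in the presence of manipulators follows for the same rules. Some bound on the scores is needed: we give a strictly decreasing rule with exponentially large scores whose manipulation problem is in P.
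\end{abstract}

\section{Introduction}

A scoring rule awards points for each position on a ballot and elects the candidates with the most points. Plurality, veto, and Borda are all of this form. The most basic attack on such an election is manipulation, in which a coalition that knows the other votes tries to make its candidate win. Since the work of Bartholdi, Tovey, and Trick~\cite{BTT89}, a central aim of computational social choice has been to learn which rules make this attack intractable.

The answer also governs richer attacks. Fitzsimmons, Hemaspaandra, and Hemaspaandra~\cite{FHH13} study a chair who controls an election containing manipulators, and they show that the adding and deleting cases inherit hardness from manipulation. They argue for finding the properties of a rule that determine its complexity, in place of analyzing rules one by one. Their model for this is the classification of \emph{weighted} manipulation for scoring rules.

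For ordinary, unweighted voters there has been no such classification. Borda alone was a prominent open case until 2011, and Hemaspaandra and Schnoor~\cite{HS16} name the general problem as their main open question. The obstacle is that a reduction cannot choose the scores. Each manipulator must hand out every entry of the scoring vector, and the entries that the reduction has no use for can combine in unintended ways.

Our contributions are the following.
\begin{itemize}
\item We prove that manipulation by two voters is NP-complete for every scoring rule that has polynomial spread and $m^{\Omega(1)}$ distinct scores (Theorem~\ref{t:main}). The \emph{spread} is the range of the scores divided by their smallest positive gap. The theorem covers Borda, the Dowdall rule $(1,\frac12,\frac13,\dots)$, all strictly decreasing rules with polynomially bounded integer scores, and rules with arbitrary patterns of ties.
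\item Under a standard complexity assumption, this identifies exactly which pure rules of polynomial spread are NP-hard to manipulate (Theorem~\ref{t:iff}).
\item We obtain hardness of the corresponding cooperative and competitive control problems (Corollary~\ref{c:control}).
\item We show that Theorem~\ref{t:main} fails without a bound on the spread, unless $\mathrm{P}=\mathrm{NP}$ (Proposition~\ref{p:easy}).
\end{itemize}

\section{Related Work}

For weighted voters, manipulation of scoring rules has a full dichotomy~\cite{CSL07,HH07}. For unweighted voters and pure scoring rules, dichotomies are known for possible winners~\cite{BD10,BR12}, for control by adding voters~\cite{HHS14}, and for control by deleting voters and bribery~\cite{HS16}.

Unweighted manipulation is easy for $t$-approval and $t$-veto~\cite{ZPR09}. Hemaspaandra and Schnoor~\cite{HS16} extend this to all rules with a bounded number of distinct scores. They conjecture that intermediate complexities occur, so that there is no dichotomy between P and NP-complete. Our results are consistent with that conjecture: we locate the boundary of NP-completeness. Our upper bound is their algorithm.

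On the hardness side, Xia, Conitzer, and Procaccia~\cite{XCP10} construct a scoring rule that is NP-hard to manipulate. Betzler, Niedermeier, and Woeginger~\cite{BNW11} and Davies et al.~\cite{DKNW11} prove hardness for Borda with two manipulators; see also~\cite{STD20}. Keller, Hassidim, and Hazon~\cite{KHH17} give approximation algorithms for general rules with polynomially bounded scores.

The Borda proofs rest on a theorem of Yu, Hoogeveen, and Lenstra~\cite{YHL04}, which says that numerical matching with target sums is hard when both sets of summands are $\{1,\dots,m\}$. Hardness proofs for numerical matching usually choose their own summands~\cite{GJ79,CH26}. Theorem~\ref{t:encoding} below extends the result of~\cite{YHL04} from an interval to an arbitrary prescribed multiset of polynomial spread with sufficiently many distinct members. For arithmetic progressions we follow~\cite{YHL04} in reducing from 3-Partition. The rings in Lemma~\ref{l:gadget} adapt the truth-setting components of the classical reduction to three-dimensional matching~\cite{GJ79}.

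\section{Preliminaries}

\subsection{Scoring Rules, Manipulation, and Control}

A \emph{scoring rule} gives for each $m$ a vector of rationals $\alpha_1\ge\dots\ge\alpha_m$, computable in time polynomial in $m$. A candidate receives $\alpha_i$ points from each vote that ranks it $i$th, and all candidates with the highest total win. We write $d(m)$ for the number of distinct entries. The rule is \emph{pure} if each vector arises from the previous one by inserting an entry. The \emph{spread} of a finite collection of numbers is its largest difference divided by its smallest positive difference, or $1$ if all the numbers are equal. A rule has \emph{polynomial spread} if its vectors have spread $m^{O(1)}$.

In constructive unweighted coalitional manipulation (CUCM), we are given the candidates, a list of votes, a list of $k$ manipulators, and a candidate $p$. We ask whether the manipulators can vote so that $p$ is a winner.

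In the control problems of~\cite{FHH13}, a chair may also add or delete a limited number of candidates or voters (AC, DC, AV, DV). The prefix CC means that the chair wants $p$ to win, and the prefix DC that the chair wants $p$ to lose. The manipulators either help the chair (M+) or oppose the chair. In the latter case either the chair moves first (CF) or the manipulators do (MF).

\subsection{Pools and Encodings}

A \emph{pool} $\mu$ is a finite multiset of integers, given as a list. Its members, counted with multiplicity, are \emph{items}, and its distinct members are \emph{values}. We write $\mu(x)$ for the multiplicity of $x$, $\mu(I)$ for the number of items in an interval $I$, and $|\mu|$ for the total number of items. We refer to numbers of items as \emph{mass}. The \emph{height} of $\mu$ is its largest multiplicity. A \emph{window} is a contiguous part of the sorted list, so it may contain only some copies of its end values. The pool $2\mu$ has two copies of each item of $\mu$.

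A list of $|\mu|$ \emph{targets} is \emph{feasible} if $2\mu$ can be divided into pairs, one for each target, so that no pair's sum exceeds its target. The \emph{slack} is the sum of the targets minus the sum of $2\mu$. In a feasible pairing, the errors (target minus pair sum) are nonnegative and add up to the slack. The pairs form a 2-regular multigraph on the items of $\mu$. By orienting its cycles, we can make each item first in one pair and second in one pair.

We reduce from two NP-complete problems~\cite{GJ79}. Positive 1-in-3-SAT asks for an assignment making exactly one of the three variables in each clause true. 3-Partition, with numbers in unary, asks whether $3q$ integers between $H/4$ and $H/2$ with sum $qH$ can be divided into $q$ groups of sum $H$. Fix an instance $\Phi$ of the first problem and compute an equivalent instance of the second. By repeating clauses, assume that $\Phi$ has $n/8$ clauses, where $n\ge qH$.

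An \emph{encoding} in $\mu$ is a list of targets, each a sum of two values, that is feasible if and only if $\Phi$ is satisfiable. It is \emph{exact} if its slack is zero. We say that $\mu$ \emph{admits} an encoding if our construction computes one in time polynomial in $n$ and the length of $\mu$.

All pools will have spread at most $n^J$ for a constant $J$, and $n$ is assumed to be sufficiently large in terms of $J$. The symbol $\poly$ denotes a quantity bounded by a fixed power of $n$, with an exponent that does not depend on $J$.

We simplify pools by two operations. A \emph{cut} replaces a pool by one of its windows. The \emph{fold at $s$} replaces $\mu$ by the pool
\[
\mu^s(x)=\max\{\mu(x)-\mu(s-x),\,0\}.
\]
A pool is \emph{reachable} from $\mu$ if it results from a sequence of cuts and folds. At most $|\mu|$ operations in such a sequence can change the pool.

\begin{lemma}\label{l:ops}
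An encoding in a window of $\mu$ extends to an encoding in $\mu$ with the same slack. An exact encoding in a pool reachable from $\mu$ extends to an exact encoding in $\mu$. Negating all items and targets preserves exact encodings.
\end{lemma}

\begin{proof}
To undo a cut, restore one extreme item $x$ at a time and add the target $2x$. If $x$ is least, only two copies of $x$ can meet this target. If $x$ is greatest, exchanging the items assigned to $2x$ for copies of $x$ keeps a pairing feasible.

To undo a fold, add $|\mu|-|\mu^s|$ targets equal to $s$. The items of $2(\mu-\mu^s)$ meet them exactly. Conversely, at zero slack every target is met exactly. The new targets therefore use each value $x$ at most $2\min\{\mu(x),\mu(s-x)\}$ times, and their number forces equality for every $x$. The last claim holds because all targets are met exactly.
\end{proof}

\section{Results}

\subsection{The Classification}\label{s:class}

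\begin{theorem}\label{t:main}
Let a scoring rule have polynomial spread, and suppose that $d(m)\ge m^\gamma$ for some $\gamma>0$ and all large $m$. Then its CUCM problem is NP-complete, even with two manipulators.
\end{theorem}

\begin{theorem}\label{t:iff}
Assume that for some $\delta>0$, no algorithm for SAT runs in time $2^{N^\delta}$ at infinitely many input lengths $N$. Then the following are equivalent for every pure scoring rule of polynomial spread.
\begin{enumerate}
\item CUCM is NP-complete.
\item CUCM with two manipulators is NP-complete.
\item $d(m)\ge m^\gamma$ for some $\gamma>0$ and all large $m$.
\end{enumerate}
\end{theorem}

Setting the chair's limit to zero, as in~\cite[Section 4.1]{FHH13}, gives the following consequence.

\begin{corollary}\label{c:control}
For every rule covered by Theorem~\ref{t:main} and each $X\in\{\mathrm{AC},\mathrm{DC},\mathrm{AV},\mathrm{DV}\}$, the problem {\rm M+CC}$X$ is NP-complete, and {\rm DC}$X${\rm -CF} and {\rm DC}$X${\rm -MF} are coNP-hard.
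\end{corollary}

In contrast, DCAV and DCDV without manipulators are in P for every scoring rule, since the chair can act greedily on behalf of each rival in turn.

The next result, proved in Appendix~\ref{a:easy}, shows that many distinct scores do not suffice by themselves.

\begin{proposition}\label{p:easy}
Let $K=2^{m^3}$. For the scoring rule $(1,0,-1,-K,-K^2,\dots,-K^{m-3})$, CUCM is in~P.
\end{proposition}

Both theorems follow from one statement about pools.

\begin{theorem}\label{t:encoding}
There is an absolute constant $c$ such that, for each fixed $J$ and all large $n$, every pool with at least $n^c$ values and spread at most $n^J$ admits an encoding.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Membership in NP is clear. Take $m=n^{\lceil(c+1)/\gamma\rceil}$ and scale the scores to integers. Theorem~\ref{t:encoding} gives an encoding in the pool $\{\alpha_3,\dots,\alpha_m\}$. The candidates are $p$, a dummy, and a candidate $c_t$ for each entry $t$ of the target list.

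We set the initial scores by the usual device of cyclic shifts. For a target $t=\alpha_i+\alpha_j$, add one block of $m$ votes for each summand. The block for $\alpha_i$ consists of the cyclic shifts of an order with the dummy first and $c_t$ in position $i$, except that these two candidates are exchanged in the unshifted vote. Relative to $p$, this block gives $\alpha_1-\alpha_i$ points to $c_t$, takes as many from the dummy, and leaves the others level. In total, $c_t$ leads $p$ by $2\alpha_1-t$, and the dummy does not lead $p$.

The two manipulators lose nothing by ranking $p$ first and the dummy second. They then succeed if and only if they can give each $c_t$ at most $t$ points, which is feasibility of the targets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iff}]
Theorem~\ref{t:main} shows that (3) implies (2), and (2) implies (1). For the remaining implication, recall the algorithm of~\cite{HS16}. The manipulators rank $p$ first. By K\H{o}nig's edge-coloring theorem, any distribution of their remaining scores that gives $k$ scores to each rival can be realized by $k$ votes. Dynamic programming over the rivals, recording how many copies of each score have been used, therefore solves CUCM in time $(km+2)^{O(d(m))}$ times a polynomial.

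Suppose that SAT reduces to CUCM with output length at most $N^b$, and that (3) fails. For any $\gamma>0$ there are infinitely many $m$ with $d(m)<m^\gamma$. By purity, $d$ is nondecreasing. At the lengths $N=\lfloor m^{1/b}\rfloor$ we thus solve SAT in time $2^{O(N^{b\gamma}\log N)}$. Taking $\gamma<\delta/b$ contradicts the assumption.
\end{proof}

\subsection{Frames and the Gadget}\label{s:frames}

We will write $\Phi$ into approximate translates of a three-point set. For $\eps>0$, an \emph{$\eps$-frame} consists of $n^4$ triples of values $x_{v,0}<x_{v,1}<x_{v,2}$ with two properties. First, its $3n^4$ points are pairwise more than $n^5\eps$ apart. Second, there are numbers $\delta_0=0,\delta_1,\delta_2$ such that
\[
x_{v,i}-x_{v,0}-\delta_i\in[0,\eps]\qquad\text{for all }v,i.
\]
We call $i$ the \emph{level} of $x_{v,i}$. A frame is \emph{exact} if its triples are translates of one another. It is \emph{clean} if each of its points has at most $n$ values within distance $n^5\eps$.

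A pool is \emph{rich} if its values contain at least $7n^4$ translates of some three-point set. Each translate meets at most six others. A rich pool therefore has a clean exact $\eps_0$-frame, where $\eps_0=n^{-6}$. Frames that need not be exact are always available, as we show in Appendix~\ref{a:sparse}. Put $w=n^{18}$.

\begin{lemma}\label{l:frame}
Any $w$ consecutive values of a pool contain a clean frame, which can be found in polynomial time.
\end{lemma}

Given an $\eps$-frame, we put $\sigma=6n\eps$ and say that a number is \emph{near} a point if it is within $n^4\eps$ of it.

\begin{lemma}\label{l:gadget}
From an $\eps$-frame we can select $2n$ triples satisfying (a). For any $n$ of these we can construct $3n$ \emph{gadget targets} satisfying (b) and (c).
\begin{enumerate}
\item[(a)] Suppose that a sum of numbers near $x_{u,i}$ and $x_{v,j}$ is within $\sigma$ of a sum of numbers near $x_{u',i'}$ and $x_{v',j'}$. Then $\{u,v\}=\{u',v'\}$ as multisets. Also $\{i,j\}=\{i',j'\}$, unless one of these is $\{0,2\}$ and the other is $\{1,1\}$.
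\item[(b)] For the pool with one copy of each of the $3n$ points, the gadget targets have slack at most $\sigma$, and slack zero if the frame is exact. They are feasible if $\Phi$ is satisfiable.
\item[(c)] If $6n$ numbers, two near each point, can be paired so that every sum is within $\sigma$ of its gadget target, then $\Phi$ is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $b_v=x_{v,0}$. Select triples one at a time so that
\[
|b_u+b_v-b_{u'}-b_{v'}+\delta_i+\delta_j-\delta_{i'}-\delta_{j'}|>n^5\eps/2
\]
for all levels whenever $\{u,v\}\ne\{u',v'\}$. A condition in which the new triple cancels is equivalent to an earlier one. Each of the other $O(n^3)$ conditions excludes at most one choice, so the selection succeeds. The errors in (a) total $O(n^4\eps)$, and both $\delta_1$ and $\delta_2-\delta_1$ exceed $(n^5-1)\eps$. This proves (a).

Name the $n$ triples $c^+,c^-$ for each clause $c$, and $o^+,o^-$ for each occurrence $o$ of a variable in a clause. Let $(u,v;ij)$ denote the target $\max\{x_{u,i}+x_{v,j},\,x_{u,j}+x_{v,i}\}$, which we say has type $ij$. The gadget targets are these:
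\begin{enumerate}
\item $(a^+,a^-;22)$ for each clause or occurrence $a$;
\item $(o^+,o^+;01)$ and $(o^-,o^-;01)$ for each occurrence $o$, and $(c^+,c^+;02)$ and $(c^-,c^-;12)$ for each clause $c$;
\item $(o^+,c^+;01)$ and $(o^-,c^-;01)$ for each occurrence $o$ in a clause $c$;
\item $(o^+,o^-;02)$ and $(o^-,\hat o^+;12)$ for each occurrence $o$, where $\hat o$ is the next occurrence of the same variable in a fixed cyclic order.
\end{enumerate}
Each triple is named six times, and each level $2n$ times. Each target exceeds $b_u+b_v+\delta_i+\delta_j$ by at most $2\eps$. The claims about slack follow.

Consider a pairing as in (c). By (a), the targets of types $01$ and $12$ use up all $2n$ numbers of level~1. Hence every target is served by the triples and levels that it names. After the first two groups are served, $o^\pm$ has levels $0,1,2$ left, $c^+$ has $0,1,1$, and $c^-$ has $0,0,1$.

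Each $o^\pm$ must now serve one target of each of the types $01,12,02$. It gives them either the levels $0,1,2$ or the levels $1,2,0$, in this order. Two triples that share a target of the fourth group must make opposite choices. Thus all the $o^+$ of one variable agree, and its $o^-$ all make the other choice. Call the variable true if its $o^+$ choose $1,2,0$. Since $c^+$ supplies level~0 exactly once, each clause has exactly one true variable.

Conversely, a satisfying assignment determines these choices, and they use precisely the levels left at $c^+$ and $c^-$. This completes (b).
\end{proof}

To place the gadget in a larger pool $\mu$, we set aside two copies of each gadget point, choose a pairing of the other items of $2\mu$, and add the sums of those pairs as targets. By (b), the resulting list is feasible if $\Phi$ is satisfiable, and its slack is at most $\sigma$, or zero for an exact frame. Only the converse implication will need proof. There we use only that the absolute errors total at most $\sigma$, so we may reflect the line when choosing and analyzing the added pairs.

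\subsection{Disposing of the Remaining Scores}\label{s:pad}

We distinguish three situations. In the first, one value has large multiplicity.

\begin{lemma}\label{l:heavy}
Let $Z_1<\dots<Z_n$ be disjoint runs of consecutive values, each containing a clean frame, and let $I=[\min Z_1,\max Z_n]$. If some value $y\notin I$ has $\mu(y)\ge\mu(I)$, then $\mu$ admits an encoding. The encoding is exact if the frames are exact.
\end{lemma}

In the second, the pool has few approximate additive coincidences. Call a pool \emph{sparse at scale $\sigma$} if the following conditions hold.
\begin{itemize}
\item[(S1)] Every interval of length $\sigma$ contains fewer than $w$ values.
\item[(S2)] For all $0<\lambda\le\sigma$ and all reals $t',t''$, there are at most $n^{33}(\sigma/\lambda)^2$ values $x$ for which some values $x',x''$ satisfy $|x'-x-t'|\le5\sigma$ and $|x''-x-t''|\le5\sigma$, with $x,x',x''$ pairwise at least $\lambda$ apart.
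\end{itemize}
Since values are integers, a pool in which no three-point set has more than $7n^4$ translates is sparse at scale $6n\eps_0$.

\begin{lemma}\label{l:refine}
Given a frame in a pool that is not rich, we can find an $\eps$-frame for which the pool is sparse at scale $6n\eps$.
\end{lemma}

\begin{lemma}\label{l:sparse}
There is an integer $h_1=\poly$ with the following property. If a pool of height $M$ and mass at least $h_1M$ has a given $\eps$-frame and is sparse at scale $6n\eps$, then it admits an encoding. The encoding is exact if the frame is exact.
\end{lemma}

In the third, the pool has many exact coincidences. Here we use folds to reshape it.

\begin{lemma}\label{l:rich}
There is an absolute constant $c$ such that every rich pool with $N\ge n^c$ values, height $M$, and mass at least $NM/n^{20}$ admits an exact encoding.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:encoding}]
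Let the pool have $N$ values and height $M$. If some $nw$ consecutive values have total mass less than $M$, apply Lemmas~\ref{l:frame} and~\ref{l:heavy}. Otherwise $|\mu|\ge\lfloor N/(nw)\rfloor M\ge NM/n^{20}$. If the pool is rich, apply Lemma~\ref{l:rich}. If it is not, apply Lemmas~\ref{l:frame}, \ref{l:refine}, and~\ref{l:sparse}.
\end{proof}

We prove Lemma~\ref{l:heavy} here, since it shows how unwanted scores can be neutralized without any knowledge of their structure. The other three lemmas are proved in Appendices~\ref{a:sparse} and~\ref{a:rich}.

\begin{proof}[Proof of Lemma~\ref{l:heavy}]
By symmetry, let $y$ lie above $I$. Some $Z_i$ has diameter $D\le(\max Z_n-\max Z_i)/3$. Otherwise these distances would grow by a factor $4/3$ at each step downward, contradicting the bound on the spread. Translate so that $Z_i$ spans $[0,D]$, and cut away all negative items. Then $y>4D$ and $\mu([0,4D])\le\mu(y)$.

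\emph{Inner targets.}
Select $2n$ triples from the frame in $Z_i$ by Lemma~\ref{l:gadget}. At most $6n^2$ values lie within $n^5\eps$ of their points. So there is $0\le\rho\le12n^2\sigma\le n^4\eps$ such that no value has its distance from this set of points in $(\rho,\rho+2\sigma]$. The \emph{cluster} of a point consists of the items within $\rho$ of it.

Build the gadget on the $n$ triples whose middle clusters have the least mass. Assign to each of them a different helper among the other $n$ triples. Let $\nu$ consist of all clusters of the gadget triples and the middle clusters of the helpers. In $2\nu$, set aside the gadget items. Pair every other item in the middle cluster of a gadget triple with an item of its helper, and pair the remaining items within their clusters. The sums of these pairs, together with the gadget targets, are the inner targets.

Suppose that the inner targets are served by exactly the items of $2\nu$. Helpers have only level~1, so by Lemma~\ref{l:gadget}(a) each added inner target takes items from its intended clusters. Two items of each gadget cluster remain, and $\Phi$ is satisfiable by Lemma~\ref{l:gadget}(c). It therefore suffices to force the inner targets to take $2\nu$.

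\emph{Outer targets.}
Let $Z$ and $Z'$ consist of the items in $[0,3D]$ and $(3D,4D)$, respectively. Cut away everything above $y$, and all but $|Z|-|\nu|+|Z'|$ copies of $y$. Let $R$ be what remains of the pool after removing $Z$ and $|Z|-|\nu|$ copies of $y$. Define
\[
\psi(x)=\max\{2\sigma-\operatorname{dist}(x,\nu),0\}+\max\{x-3D,0\}.
\]
This function is 1-Lipschitz. It equals $2\sigma$ on $\nu$ and vanishes on the rest of $Z$. Give a pair with sum $s$ the cost $\psi(s-y)$. Pair each item of $2(Z-\nu)$ with a copy of $y$. Pair $2R$ by a minimum-cost perfect matching, and let $C$ be its cost. The sums of these pairs are the outer targets.

Consider a feasible pairing. The inner targets are less than $3D-\sigma$, so they take a submultiset $G$ of $2Z$ with $|G|=2|\nu|$. Writing $\psi$ of a multiset for the sum over its items, the other pairs have total cost at most $\psi(2Z-2\nu)+C+\sigma$.

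Suppose that one of those pairs is $(z,y-t)$ with $z\in Z$ and $t>0$. Outside $G$ there are as many copies of $y$ as items below $4D$. So there is also a pair $(x,y)$ with $x\ge4D$. Replacing these two pairs by $(z,y)$ and $(x,y-t)$ does not increase the cost, because
\[
\psi(z)-\psi(z-t)\le\min\{t,2\sigma\}\le\min\{t,D-2\sigma\}\le\psi(x)-\psi(x-t).
\]
Repeating this exchange pairs all of $2Z-G$ with copies of $y$ and leaves a pairing of $2R$. The original cost was therefore at least $\psi(2Z-G)+C$. Hence $\psi(G)\ge\psi(2\nu)-\sigma$. As $\psi$ takes only the values $0$ and $2\sigma$ on $Z$, we conclude that $G=2\nu$.
\end{proof}

\section{Conclusions and Open Directions}

For pure scoring rules of polynomial spread, and under the assumption of Theorem~\ref{t:iff}, NP-hardness of manipulation depends only on the number of distinct scores. Two manipulators are always enough to exhibit it. The arithmetic progression underlying Borda is just one case of the general argument.

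Our reduction has a very large polynomial degree, and it would be useful to find one of small degree. We have not determined which rules with few but unboundedly many distinct scores are in P. Rules of superpolynomial spread also remain to be classified, and Proposition~\ref{p:easy} shows that counting scores will not settle them. Finally, Corollary~\ref{c:control} leaves open whether its competitive problems reach the upper bounds of~\cite{FHH13}.

\appendix

\section{Deferred Proofs: Frames and Sparse Pools}\label{a:sparse}

\begin{proof}[Proof of Lemma~\ref{l:frame}]
Let $g_0$ be half the least gap among the $w$ values, and put $g_j=n^jg_0$. Break the values into \emph{$j$-components} at all gaps greater than $g_j$, and let $c_j$ be the number of these components. Then $c_0=w$ and $c_{J+1}=1$. The first $j$ with $c_{j+1}<c_j/8$ therefore exists, and it satisfies $c_j\ge w/8^J$.

Inside each $(j+1)$-component, group consecutive $j$-components into disjoint threes. This gives at least $(c_j-2c_{j+1})/3\ge c_j/4$ groups. Discard those containing the first or last $j$-component, or a $j$-component with more than $n$ values. At least $c_j/4-w/n-2\ge n^{17}$ groups remain.

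From each group take the least values of its three components. Each resulting triple has diameter at most $4ng_j$, and all chosen points are more than $g_j$ apart. Put $\eps=g_j/n^5$. Recording $x_{v,1}-x_{v,0}$ and $x_{v,2}-x_{v,0}$ to within $\eps$ gives $O(n^{12})$ classes. One class contains $n^4$ triples, and these form a clean frame.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:refine}]
Suppose that we have an $\eps$-frame and that the pool is not sparse at scale $\sigma=6n\eps$. We find an $\eps'$-frame with $\eps'\le\eps/2$. If (S1) fails, Lemma~\ref{l:frame} gives one with $n^5\eps'<\sigma$.

If (S2) fails, choose one triple $(x,x',x'')$ for each offending $x$, and put $\eps'=\lambda/(2n^5)$. Record $x'-x$ and $x''-x$ to within $\eps'/2$. There are $O(n^{10}(\sigma/\lambda)^2)$ classes, so one contains $\Omega(n^{23})$ triples. Within this class the order of the three points is fixed, and each of their differences is determined to within $\eps'$. By (S1), each triple comes within $\lambda$ of only $O(w)$ others. A greedy choice gives an $\eps'$-frame.

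Violations can be found in polynomial time. It suffices to try for $\lambda$ the number $\sigma$ and the differences of values, and for $t'-5\sigma$ and $t''-5\sigma$ the differences of values. After polynomially many rounds, either the pool is sparse or $\eps<1$. In the latter case the frame is exact, and hence is an $\eps_0$-frame. The pool is then sparse at scale $6n\eps_0$ because it is not rich.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:sparse}]
Build the gadget on the given frame. All $\poly$ bounds in this proof are independent of $h_1$, which we choose last.

\emph{A small set containing the gadget.}
The \emph{cell} of $x$ is $[x]=\lfloor x/\sigma\rfloor$. Let $A$ be the set of occupied cells, and put $A^+=A+\{-2,\dots,2\}$. Each cell has mass at most $wM$. Every set of 13 integers has at most $5n^{33}$ translates in $A^+$. To see this, apply (S2) with $\lambda=\sigma$ to its first, seventh, and thirteenth elements.

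For an integer $t$, let $\pi(t)$ be the fraction of items $y$ with $[y]+t\in A^+$. List the integers as $t_1,t_2,\dots$ in nonincreasing order of $\pi$. Outside at most $5n^{33}K^{13}$ cells, an item is counted by at most 12 of $\pi(t_1),\dots,\pi(t_K)$. Thus, for any fixed bound $K=\poly$, a suitable $h_1$ ensures that
\begin{equation}\label{e:pop}
\sum_{i\le K}\pi(t_i)\le13.
\end{equation}

Join two cells of $A$ if they differ by one of $\pm t_1,\dots,\pm t_K$. Let $Z_K$ be the union of the components that contain cells of gadget points. In a component of size at least 13, each cell is the root of a connected 13-element set. There are at most $(24K)^{12}$ such rooted sets up to translation. Therefore
\[
|Z_K|\le f(K):=36n+5n^{33}(24K)^{12}.
\]
Put $K_0=1$ and $K_{j+1}=K_j+f(K_j)$. By \eqref{e:pop} with $K=K_{52}$, some $j<52$ satisfies $\sum_{K_j<i\le K_{j+1}}\pi(t_i)\le1/4$. Let $Z=Z_{K_j}$. Call an item \emph{inner} if its cell is in $Z$, and let $V$ be the set of inner values. Then $|V|=\poly$.

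Call a pair $(x,y)$ \emph{safe} if $[x]+[y]\notin Z+A^+$. No pair containing an inner item has its sum within $\sigma$ of the sum of a safe pair. If $x$ is not inner, the differences $[x]-z$ for $z\in Z$ are distinct and avoid $t_1,\dots,t_{K_j}$. Such an $x$ therefore forms a safe pair with at least three quarters of all items.

\emph{The added pairs.}
Put $\lambda=\sigma/|V|$. Say that a value $y'$ is a \emph{companion} of $y$ if $y'-y$ is within $\sigma$ of $V-V$ and $|y'-y|\ge\lambda$. By (S2), at most $n^{33}|V|^6$ values have companions on both sides. By (S1), only $\poly$ values are within $\sigma$ of $V+V-V$. Reflecting if necessary, we may thus assume that at least $|\mu|/3$ items have no larger companion and are farther than $\sigma$ from $V+V-V$. We may also assume that the inner mass is at most $|\mu|/10$.

In $2\mu$, pair each inner item other than the $6n$ gadget items with one of the items just described. Call these pairs \emph{mixed}. An even number of items remain, at least $1.6|\mu|$ in all, and each is unsafe with at most $|\mu|/2$ of them. The graph of safe pairs on these items has minimum degree at least half its order. By Dirac's theorem it has a Hamilton cycle, and hence a perfect matching. We use a perfect matching to complete the pairing.

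\emph{The converse implication.}
Consider a feasible pairing for the resulting targets. A safe target takes no inner item, and a mixed target takes at most one. By counting, each mixed target takes exactly one, and the gadget targets take $6n$ inner items $g'_1\le\dots\le g'_{6n}$. Let $g_1\le\dots\le g_{6n}$ be the intended gadget items.

Suppose that the mixed target $x+y$, with $x$ inner, is served with error $e$ by an inner item $z$ and an item $y'$. Since $y$ has no larger companion, $y'<y+\lambda$, and so $z\ge x-\lambda-e$. Define
\[
\psi(t)=t-\operatorname{length}\Bigl((-\infty,t]\cap\bigcup_{v\in V}[v-\lambda,v]\Bigr).
\]
This function is nondecreasing and 1-Lipschitz, with $t-\sigma\le\psi(t)\le t$. Moreover $\psi(z)\ge\psi(x)-e$. Sum over the mixed targets and subtract from the sum over all inner items. For every nondecreasing 1-Lipschitz function $\chi$, this gives
\[
\sum_l\chi(\psi(g'_l))\le\sum_l\chi(\psi(g_l))+\sigma.
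\]
If $\psi(g'_i)\ge\psi(g_i)+2\sigma$ for some $i$, this fails for $\chi(t)=\min\{\max\{t-\psi(g_i),0\},2\sigma\}$. So $g'_i<g_i+3\sigma$ for every $i$. Also $|\sum g'_i-\sum g_i|\le\sigma$. Together these give $|g'_i-g_i|\le19n\sigma\le n^4\eps$, and Lemma~\ref{l:gadget}(c) shows that $\Phi$ is satisfiable.
\end{proof}

\section{Deferred Proofs: Rich Pools}\label{a:rich}

We prove Lemma~\ref{l:rich}. The plan is to fold the pool into two well-separated parts, and then to use isolated values in one part to delete unwanted items from the other. When folding fails to make progress, it exposes an arithmetic progression, which we handle directly.

All encodings in this appendix are exact. By Lemma~\ref{l:ops}, we are done as soon as any reachable pool admits one. Several lemmas have this outcome as one alternative, and when applying them we continue with the other alternative.

\subsection{Large Windows and Progressions}

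Put $h=n(h_1+1)$.

\begin{lemma}\label{l:window}
Let $\mu$ be a rich pool of height $M$, and let $\nu$ be a window of mass at least $hM$. Either $\mu$ admits an exact encoding, or $\nu$ is rich and has height at least $M/h$.
\end{lemma}

\begin{proof}
Suppose that a window of mass at least $h_1M$ is not rich. Extend it one item at a time until it becomes rich. A new extreme value adds at most one translate of each three-point set. The resulting window thus has an exact frame and at most $7n^4$ translates of each such set, so Lemma~\ref{l:sparse} applies.

We may therefore assume that $\nu$ is rich. Suppose that its height is $t<M/h$. Avoiding its two end values, choose $n$ adjacent runs of values in $\nu$, each with mass in $[h_1t,(h_1+1)t)$. By the first paragraph, applied to the pool $\nu$, we may assume that each run is rich. Their total mass is less than $M$. Lemma~\ref{l:heavy} now applies to $\mu$, with $y$ a value of multiplicity $M$.
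\end{proof}

\begin{lemma}\label{l:ap}
Let $P=n^{11}$. Suppose that $P$ consecutive values form an arithmetic progression, and that their multiplicities are all within $t/P^2$ of some $t>0$. Then the pool admits an exact encoding.
\end{lemma}

\begin{proof}
Cut to these values and normalize them to $1,\dots,P$. For $s\in\{P-1,P\}$, the fold at $s$ leaves mass at most $2t/P$ on $[1,s-1]$, and it does not affect the value $P$.

Suppose that for one of these folds at least $P/(5n)$ values survive in $[1,s-1]$. Divide them into $n$ runs of $\Omega(n^9)$ values. Each run has $\Omega(n^{27})$ triples, in at most $P^2=n^{22}$ translation classes. So each run is rich, and Lemma~\ref{l:heavy} applies with $y=P$.

Otherwise $\mu(x)=\mu(P-1-x)=\mu(x+1)$ for all but $4P/(5n)$ of the values $x\le P-2$. Hence some $n$ consecutive values have a common multiplicity $u$. Cut to $qH$ of them, and normalize them to $0,\dots,qH-1$. Append $q(u-1)$ copies of $H$ to the numbers of the 3-Partition instance. For each number $a$ in the extended list, create one target $qH-1+(a-1)q$ and $a-1$ targets $qH-1-q$. There are $uqH$ targets, each is a sum of two values, and the slack is zero.

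Orient a pairing, and represent the pair $(x,x')$ by an arc from $qH-1-x'$ to $x$. Feasibility then means that there is a digraph with all indegrees and outdegrees equal to $u$, having one forward arc of length $(a-1)q$ for each listed number $a$, and with all other arcs going backward by $q$.

In such a digraph all arcs stay within residue classes modulo $q$. In each class, the number of backward arcs from $x+q$ to $x$ equals the number of forward arcs crossing that gap. So the indegree of $x$ is the number of forward arcs in its class whose closed span contains $x$. The span belonging to $a$ has $a$ points of the class, and the spans cover every point exactly $u$ times. As many spans end at a point as begin at the next, so the spans in each class split into $u$ tilings. The extended list is thereby divided into $qu$ groups of sum $H$. Removing the appended numbers solves the 3-Partition instance.

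Conversely, given such groups, lay $u$ of them along each class. Turn each number $a$ into a cycle with one forward arc and $a-1$ backward arcs. This gives the required digraph.
\end{proof}

\subsection{Opening Gaps}

A pool is \emph{split with weight $g$} if it consists of two windows, each of mass at least $g$, separated by a gap greater than the diameter of either.

\begin{lemma}\label{l:absorb}
Let $\ell>0$ and $\theta\le y-5\ell$, and suppose that $g=\mu([y-\ell,y])-\mu((\theta,y-\ell))$ is positive. We can reach a pool that agrees with $\mu$ on $(-\infty,\theta]$ and whose other items, at least $g$ in number, all lie in $[y-2\ell,y]$.
\end{lemma}

\begin{proof}
Cut away everything above $y$. While there is a value $x\in(\theta,y-2\ell)$, fold at $x$ plus the current largest value. This lowers the mass and affects no item below $x$. Any two items of $[y-\ell,y]$ have sum greater than $x+y$. Thus each item removed from $[y-\ell,y]$ is matched by one removed from $(\theta,y-\ell)$, and at least $g$ items survive in $[y-\ell,y]$.
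\end{proof}

\begin{lemma}\label{l:light}
Let $F\ge n$, and suppose that $g=\lfloor\beta/F^{30}\rfloor\ge1$. Let $X$ be an interval of length $|X|>0$ and mass at most $g$, with mass at least $\beta$ within distance $F|X|$ on each side. We can reach a pool that is split with weight $g$, one of whose parts is a window of the original pool.
\end{lemma}

\begin{proof}
For $10^j\le F^{30}$, let $a_j$ and $b_j$ be the $10^jg$-th items to the left and to the right of $X$. The distances $\ell_j=b_j-a_j$ lie between $|X|$ and $3F|X|$. Since $30\log_{10}1.1>1.2$, some $j$ has $\ell_{j+1}\le1.1\ell_j$.

Apply Lemma~\ref{l:absorb} with $y=b_{j+1}$, $\theta=a_j$, and $\ell=\ell_j/5$. The interval $[y-\ell,y]$ has mass at least $9\cdot10^jg$, and $(\theta,y-\ell)$ has mass at most $3\cdot10^jg$. Finally, cut away everything below $a_{j+1}$. The two parts have diameters at most $\ell/2$ and $2\ell$, and the gap between them is at least $3\ell$.
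\end{proof}

The next lemma thins out a region without destroying it.

\begin{lemma}\label{l:erode}
Let $Q=\poly$ be a positive integer, and put $K=20P^3$, $r=nKQ$, and $B=nr^2$. Suppose that $2B+1$ adjacent cells, now meaning intervals of the form $(x,x+\kappa]$, all have masses in $[\beta,2^{n/2}\beta]$, where $\beta>0$.

Either $\mu$ admits an exact encoding, or we can find adjacent intervals $Y<I_1<I_2$, consisting of $r$, $4r+1$, and $4r$ of these cells, and a reachable pool $\mu'$ with the following properties. The pool $\mu'$ agrees with $\mu$ to the left of $I_1$, it has $\mu'(I_2)\ge\beta$, and at least one of the following holds.
\begin{enumerate}
\item[(i)] $\mu'(I_1\cup I_2)\le\mu(Y)/Q$.
\item[(ii)] Some open interval of length $\kappa/4$ in $I_1$ contains no item of $\mu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Choosing the intervals.}
Number the cells from $-B$ to $B$. For $|i|\le B-8r$, let $I_1$ start at cell $i$, and put
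\[
\eta=\frac{\mu(Y)}{KQ},\qquad f(i)=\mu(I_1)-\mu(I_2)-\eta/2.
\]
Consider $\sum_i\omega_if(i)$ with $\omega_i=e^{-|i|/r^2}$. A cell $j$ with $|j|\le B-16r$ occurs $4r+1$ times in $I_1$, $4r$ times in $I_2$, and $r$ times in $Y$. Each occurrence has weight $\omega_j(1+O(1/r))$. The coefficient of its mass is therefore $\omega_j(O(1)-n/2)\le-\omega_j$. The other $32r$ cells have coefficients $O(re^{-n})$. So the sum is at most $-\beta+O(r^2e^{-n}2^{n/2})\beta<0$.

Fix $i$ with $f(i)<0$, and note that $\eta\ge n\beta$. Write $I=I_1\cup I_2=(a,y]$, and cut away everything above $y$. If $\mu(I)\le K\eta$, then (i) already holds.

\emph{Folding.}
Otherwise let $S=(a+y,a+y+\kappa]$. Keep folding at points of $S$ as long as some such fold changes the pool and leaves mass at least $\eta$ in $I$. Let $\mu'$ be the result. These folds affect no item that is at most $a$. No two points of $I_2$ have their sum in $S$, so the folds remove at least as much from $I_1$ as from $I_2$. It follows that
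\[
\mu'(I_2)\ge\tfrac12\bigl(\mu'(I)-\eta/2\bigr)\ge\mu'(I)/4\ge\beta.
\]

\emph{Finding a progression.}
Suppose that neither (i) nor (ii) holds, and let $\nu$ be the restriction of $\mu'$ to $I$. Then $\nu(I_2)>K\eta/4=5P^3\eta$. Let $S^*$ be the set of sums of two values of $\nu$ that lie in $S$. For $s\in S^*$, the stopping rule gives $|\nu^s|<\eta$, that is,
\[
\sum_x|\nu(x)-\nu(s-x)|<2\eta.
\]
For a value $b\in I_2$, the interval $S-b$ lies in $I_1$ and so contains at least four values. Hence the least distance $\tau$ between two points of $S^*$ exists and is at most $\kappa/2$. Combining the inequalities for two such points gives
\begin{equation}\label{e:period}
\sum_x|\nu(x)-\nu(x+\tau)|<4\eta.
\end{equation}

Distinct values $b,b'\in I_2$ are at least $\tau$ apart. Otherwise $(S-b)\cap(S-b')$ would be a subinterval of $I_1$ longer than $\kappa/2$. It would contain a value $x$, and $x+b,x+b'\in S^*$ would contradict the choice of $\tau$.

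By \eqref{e:period}, the quantities $\sum_{0\le j<P}|\nu(x+j\tau)-\nu(x+(j+1)\tau)|$, taken over the values $x\in I_2$, add up to at most $4P\eta$. So for some value $x\in I_2$ this quantity is at most $\nu(x)/P^2$. The points $x,x+\tau,\dots,x+(P-1)\tau$ then have multiplicities within $\nu(x)/P^2$ of $\nu(x)$. In particular they are values in $I_2$, and hence consecutive values. Lemma~\ref{l:ap} applies.
\end{proof}

\begin{lemma}\label{l:split}
There is an absolute constant $b$ with the following property. If $\mu$ is a rich pool of height $M$ and mass $m_0\ge n^bhM$, then either it admits an exact encoding, or we can reach a rich pool that is split with weight $m_0/n^b$.
\end{lemma}

\begin{proof}
For $1\le i\le n$, let $z_i$ be the $i\lfloor m_0/n\rfloor$-th item. These are distinct values. Some difference $z_{i+1}-z_i$ has two neighboring differences that are each at most twice as large. Indeed, start at the middle difference and move to a neighbor more than twice as large whenever possible. The bound on the spread stops this walk within $O(J\log n)$ steps.

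Take $Q=2$ in Lemma~\ref{l:erode}, and divide $(z_i,z_{i+1}]$ into $2B+1$ cells of equal length $\kappa$. Each cell has mass at least $m_0/(2n)$ within distance $9B\kappa$ on each side. Put $\beta=\lfloor m_0/(2n(9B)^{30})\rfloor$. If some cell has mass at most $\beta$, apply Lemma~\ref{l:light} with $F=9B$. Otherwise apply Lemma~\ref{l:erode}.

In case (ii), the empty interval has $Y$ on one side and $I_2$ on the other. Lemma~\ref{l:light} applies to $\mu'$ with $F=40r$.

In case (i), let $X$ be the heavier half of $I_2$, and cut away everything above it. Apply the mirror image of Lemma~\ref{l:absorb}, with $\ell=r\kappa$, with $y$ the left end of $Y$, and with $\theta$ the left end of $X$. The mass between $Y$ and $X$ is at most $\mu(Y)/2$. We obtain two parts, each of mass at least $\beta/2$ and diameter at most $2\ell$, with a gap of at least $3\ell$.

In every case the weight is at least $m_0/n^b$ for an absolute $b$, and so is at least $hM$. Also, one part is a window of $\mu$ or of $\mu'$. By Lemma~\ref{l:window}, the items in $Y$ form a rich window, so $\mu'$ is rich whenever it is used. The same lemma then shows that the part in question is rich.
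\end{proof}

\subsection{Isolating the Gadget}

\begin{proof}[Proof of Lemma~\ref{l:rich}]
By Lemma~\ref{l:split}, we reach a rich pool with at most $N$ values that is split with weight $NM/E$, where $E=n^{b+20}$. This remains true when $M$ is replaced by the height of the new pool, and we make that replacement.

Among the windows of mass $hM$ lying within one part, choose one of least diameter $\Delta$. Then $\Delta>0$. By negation, assume that this window lies in the lower part. Let $W$ consist of all items in the interval it spans, so that $|W|\le(h+2)M$. By Lemma~\ref{l:window}, $W$ is rich and has height at least $M/h$.

Cut away everything below $W$. Remove the other values of the lower part from the top down, by folding at twice each of them. Since the gap exceeds the diameter of that part, each such fold removes just one value. What remains is $W$ and the upper part $R$. Every half-open interval of length $\Delta$ contains fewer than $hM$ items of $R$.

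Put $Q=4h^{13}$ and $\kappa=Q\Delta$. Take $B$ from Lemma~\ref{l:erode}, and put $L=(2B+3)Qh$. Mark off disjoint runs of consecutive values in $R$, each with mass in $[LM,(L+1)M)$. There are at least $N/(2LE)$ runs, and at least half of them have at most $4LE$ values. Call those runs \emph{sites}.

\medskip
\noindent\emph{Claim.} For each site, cuts and folds that affect nothing below the site produce a pool whose largest value $z$ belongs to the site, has multiplicity at least $M/(8h^2LE)$, and exceeds every other value by more than $\Delta$.
\medskip

To prove the claim, cut away everything above the site. Starting at its least value, lay off $2B+1$ cells of length $\kappa$. Each has mass less than $QhM$, so at least $hM$ items of the site lie beyond them. If every cell has mass greater than $hM$, apply Lemma~\ref{l:erode} with $\beta=hM$. In case (i) the mass of $I_1$ becomes at most $rhM$, so one of its cells has mass at most $hM$. In case (ii) we obtain an empty interval of length $\kappa/4$. Thus in all cases there is an open interval $X$ within the range of the site, of length $h^{13}\Delta$ and mass at most $hM$, with at least $hM$ items to its right.

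The current pool contains $W$, so it is rich and has height between $M/h$ and $M$. By Lemma~\ref{l:window}, the first $hM$ items to the right of $X$ include a value $y$ of multiplicity at least $M/h^2$. Let $v(\ell)$ be the mass of $[y-\ell,y]$. For $\ell<h^{13}\Delta$ we have
\[
M/h^2\le v(\ell)\le3hM.
\]
Since $13\log_5(3/2)>3$, there is $\ell=5^j\Delta$, with $j\ge0$ and $5\ell<h^{13}\Delta$, such that $v(5\ell)\le\frac32v(\ell)$. Apply Lemma~\ref{l:absorb} with $\theta=y-5\ell$. It leaves a top group of mass at least $M/(2h^2)$ and diameter at most $2\ell$, above a gap of at least $3\ell$.

Let $z$ be a value of greatest multiplicity in this group. Cut away everything above $z$. Remove the other values of the group from the bottom up, by folding at twice each of them. Again the gap ensures that each fold removes just one value. The group had at most $4LE$ values, so the claim follows.

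\medskip
Now let $z$ be as in the claim, and let $x$ be a value of $W$. Since the gap between $W$ and $R$ exceeds both diameters, $x+z$ is neither a sum of two values of $W$ nor a sum of two values of $R$. If $x+z=x'+z'$ with $x'\in W$ and $z'\in R$, then $z'\ge z-\Delta$, and so $z'=z$. The fold at $x+z$ therefore only cancels copies of $x$ against copies of $z$. By first cutting away copies of $z$, we can also limit the number canceled.

Choose the $3n$ gadget points from an exact frame in $W$. First compute the operations of the claim for every site, with $W$ intact. These operations involve no items of $W$, so they have the same effect after items of $W$ have been removed. Now carry them out from the highest site to the lowest. Use each resulting value $z$ to cancel items of $W$, until only one copy of each gadget point is left. Copies of $z$ are wasted only when we finish reducing a gadget point, which happens at most $3n$ times. The supply is sufficient provided that
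\[
\Bigl(\frac{N}{4LE}-3n\Bigr)\frac{M}{8h^2LE}\ge(h+2)M.
\]
This holds for $N\ge n^c$ with an absolute $c$, because $h$, $L$, and $E$ are $\poly$.

Finally, cut away what remains of $R$. By Lemma~\ref{l:gadget}, the gadget targets are an exact encoding in the resulting pool. Lemma~\ref{l:ops} extends it to the original pool.
\end{proof}

\section{Deferred Proof from Section~\ref{s:class}}\label{a:easy}

\begin{proof}[Proof of Proposition~\ref{p:easy}]
Let there be $k\ge1$ manipulators, all ranking $p$ first. As in the proof of Theorem~\ref{t:iff}, it suffices to distribute their remaining scores so that each rival receives $k$ of them and does not overtake $p$. This is an integer program with fewer than $m^2$ variables. Integer feasibility with $v$ variables can be decided in time $v^{O(v)}$ times a polynomial~\cite{Kan87}. If $k\ge K$, this is polynomial in the input length.

Suppose that $k<K$. Regard the negative scores as penalties, with $k$ copies of each size $1,K,\dots,K^{m-3}$. Each rival has an integer demand, namely the total penalty it must receive. We must meet the positive demands using at most $k$ penalties per rival. Unused scores can then be assigned arbitrarily.

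A sum of at most $k$ powers of $K$ has base-$K$ digit sum at most $k$. So we may round each positive demand $D$ up to the least integer with this property. That integer is either $D$ or of the form $(\lfloor D/K^i\rfloor+1)K^i$, and is easy to find.

Now ignore the limit of $k$ penalties per rival. While a positive demand remains, give the largest unused penalty $K^j$ to a rival with the largest remaining demand. This step preserves solvability. If that demand is at least $K^j$, the rival needs such a penalty, because all smaller penalties total less than $K^j$. Otherwise this penalty alone satisfies the rival. In any solution we can then give it to that rival, and pass the rival's former penalties to its previous holder, if there is one.

In a successful run, a rival receiving $K^j$ has remaining demand less than $K^{j+1}$. The penalty therefore either meets the demand or lowers its digit sum by one. No rival receives more than $k$ penalties, so the greedy procedure decides the problem.
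\end{proof}

\end{document}
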